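\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Lipschitz continuity of solutions to elliptic problems\\ whose growth depends on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that local minimizers of $\int G(u,|\nabla u|)\,dx$ are locally Lipschitz and that their level sets are $C^{1,\alpha}$ away from critical points. The integrand has $(p,q)$-growth with arbitrary $1<p\leqslant q<\infty$ and is only measurable in $u$. This gives the optimal regularity in the transmission problem with the $(p,q)$-Laplacian. The same method solves the Dirichlet problem for the $p(u)$-Laplacian with bounded right-hand side, without the assumption $\inf p>n$.
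\end{abstract}

\section{Introduction}

This paper deals with multi-phase problems in which the phase is selected by the solution itself. Let $\Omega$ be a domain in $\mathbb{R}^n$, $n\geqslant2$, and let $f\in L^\infty(\Omega)$. We study the functional
\begin{equation}\label{J}
J(u,B):=\int_B\big(G(u,|\nabla u|)-fu\big)\,dx,\qquad G(s,t):=\int_0^t g(s,\tau)\,d\tau,
\end{equation}
and the equation
\begin{equation}\label{eq}
-\dv\mathbb{A}(u,\nabla u)+\lambda u=f,\qquad \mathbb{A}(s,\xi):=g(s,|\xi|)\frac{\xi}{|\xi|},\quad\lambda\geqslant0 .
\end{equation}
Here $\xi/|\xi|:=0$ for $\xi=0$. The function $g:\mathbb{R}\times[0,\infty)\to[0,\infty)$ is Borel measurable, $g(s,0)=0$, and for all $s\in\mathbb{R}$
\begin{equation}\label{g}
\frac1K\leqslant g(s,1)\leqslant K,\qquad
\Big(\frac t\tau\Big)^{p-1}\leqslant\frac{g(s,t)}{g(s,\tau)}\leqslant\Big(\frac t\tau\Big)^{q-1},\quad 0<\tau\leqslant t,
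\end{equation}
with some $K\geqslant1$ and $1<p\leqslant q<\infty$. We assume neither continuity in $s$ nor a bound on $q-p$. The two main examples are the transmission functional
\begin{equation}\label{pq}
\int\big(|\nabla u_+|^{p_+}+|\nabla u_-|^{p_-}\big)\,dx,\qquad 1<p_\pm<\infty,
\end{equation}
and the $p(u)$-Laplace equation
\begin{equation}\label{pu}
-\dv\big(|\nabla u|^{p(u)-2}\nabla u\big)+\lambda u=f,\qquad 1<\inf p(\cdot)\leqslant\sup p(\cdot)<\infty .
\end{equation}
The double-phase integrand $t^p+a(s)t^q$ with bounded measurable $a\geqslant0$ is also admissible.

If $g$ does not depend on $s$, solutions are of class $C^{1,\alpha}$ (see \cite{Uhl,DiB,Tol,Lie}). Lipschitz estimates for $(p,q)$-equations which contain $u$ were obtained by Marcellini \cite{Mar}, assuming differentiability in $u$ and a small gap between the exponents. For two-phase functionals with the same exponent in both phases, Lipschitz continuity is due to Alt, Caffarelli and Friedman \cite{ACF} if $p=2$, and to Dipierro and Karakhanyan \cite{DK} for other $p$. See also De Silva and Savin \cite{DS} for viscosity solutions.

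Functional \eqref{pq} with $p_+\ne p_-$ was studied by Colombo, Kim and Shahgholian \cite{CKS}. They proved that minimizers are H\"older continuous, that the transmission condition holds in a weak sense, and that the free boundary is $C^{1,\alpha}$ almost everywhere with respect to the measure $\Delta_{p_+}u_+$. Kim and Shahgholian \cite{KS} obtained H\"older exponents close to one when $|p_+-p_-|$ is small. To our knowledge, the Lipschitz continuity of minimizers has remained open.

For equation \eqref{pu}, well-posedness was studied by Andreianov, Bendahmane and Ouaro \cite{ABO}, and existence by Chipot and de Oliveira \cite{CO}, for a regular exponent with $\inf p>n$. This restriction makes $u$ H\"older continuous by the embedding theorem, so that the theory of variable exponents applies to $p(u(x))$. When $\inf p\leqslant n$, the embedding gives no modulus of continuity to start from.

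We now fix the notions of solution. A function $u\in W^{1,1}_{loc}(\Omega)$ with $G(u,|\nabla u|)\in L^1_{loc}(\Omega)$ is a \emph{local minimizer} of \eqref{J} if $J(u,B)\leqslant J(v,B)$ for all balls $B\Subset\Omega$ and all $v\in u+W^{1,1}_0(B)$. For bounded $\Omega$, a function $u\in W_0^{1,1}(\Omega)$ with $G(u,|\nabla u|)\in L^1(\Omega)$ is a \emph{weak solution of the Dirichlet problem} for \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega\big(\mathbb{A}(u,\nabla u)\cdot\nabla\varphi+\lambda u\varphi\big)\,dx=\int_\Omega f\varphi\,dx
\end{equation}
for all bounded $\varphi\in W_0^{1,1}(\Omega)$ with $G(u,|\nabla\varphi|)\in L^1(\Omega)$. We write $[\,\cdot\,]_{\alpha,B}$ for the H\"older seminorm, $p'$ and $q'$ for the conjugate exponents, and
$$
E(s,t):=t\,g(s,t)-G(s,t).
$$

\begin{theorem}\label{th1}
Let \eqref{g} hold and let $u$ be a local minimizer of \eqref{J}. Then $u$ is locally Lipschitz, and the vector field
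$$
X:=E(u,|\nabla u|)\frac{\nabla u}{|\nabla u|}
$$
has a locally H\"older continuous representative. There are $\alpha\in(0,1)$ and $C>0$, depending only on $n,p,q,K$, such that for every ball $B_R\Subset\Omega$
\begin{equation}\label{main}
\sup_{B_{R/4}}|X|+R^\alpha[X]_{\alpha,B_{R/4}}\leqslant C\bigg(\fint_{B_R}G(u,|\nabla u|)\,dx+\big(R\|f\|_\infty\big)^{p'}+\big(R\|f\|_\infty\big)^{q'}\bigg).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $u$ be as in Theorem \ref{th1} and let $x_0\in\Omega$. If $X(x_0)\ne0$, then $\{u=u(x_0)\}$ is a $C^{1,\alpha}$ hypersurface near $x_0$. If $X(x_0)=0$, then $u(x)-u(x_0)=O(|x-x_0|^{1+\alpha/q})$.

For functional \eqref{pq}, the gradient extends from each of the sets $\{u>0\}$ and $\{u<0\}$ to its closure in $\Omega$ as a locally H\"older continuous function, and
$$
(p_+-1)|\nabla u_+|^{p_+}=(p_--1)|\nabla u_-|^{p_-}
$$
at every common boundary point of these sets in $\Omega$.
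\end{corollary}

\begin{theorem}\label{th2}
Let \eqref{g} hold, and let $\Omega$ be bounded and satisfy a uniform exterior ball condition.
\begin{itemize}
\item[$(i)$] The Dirichlet problem for \eqref{eq} has a weak solution $u$ which is Lipschitz in $\overline\Omega$ and satisfies $\mathbb{A}(u,\nabla u)\in C^{0,\alpha}_{loc}(\Omega)$.
\item[$(ii)$] Suppose also that $g$ is Lipschitz in $s$, uniformly on bounded subsets of $\mathbb{R}\times[0,\infty)$. Then every weak solution has these properties, and for $\lambda>0$ the weak solution is unique.
\end{itemize}
For equation \eqref{pu}, part $(i)$ applies to every Borel exponent and part $(ii)$ to every locally Lipschitz one.
\end{theorem}

\begin{remark}
Minimizers of \eqref{pq} need not be $C^1$. Let $a_\pm>0$ satisfy $(p_\pm-1)a_\pm^{p_\pm}=P_0$, and put $u=a_+(x_n)_+-a_-(x_n)_-$. Let $\Gamma$ be piecewise linear, with slope $p_\pm a_\pm^{p_\pm-1}$ on $\{\pm s>0\}$. By convexity, $G(v,|\nabla v|)\geqslant\partial_n\Gamma(v)-P_0$ for every $v$, with equality for $v=u$. The integral of the right-hand side depends only on the boundary values, so $u$ is a local minimizer. If $p_+\ne p_-$, then $a_+\ne a_-$ for all but one value of $P_0$.
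\end{remark}

Our strategy has a parallel in the paper of Savchenko, Skrypnik and Yevgenieva \cite{SSY} on the weak Harnack inequality for double-phase parabolic equations, which builds on \cite{DGV,Kuu}. There the solution is replaced by a new unknown function, chosen according to the phase so that it obeys estimates of standard growth. Expansion of positivity is applied to this function, and the proof closes with a ``hot'' and a ``cold'' alternative. No result of \cite{SSY} is used.

In our problem the phases cannot be separated by localization, since every ball centered on an interface meets several of them. We therefore choose the new unknown pointwise. It is the field $X$ of Theorem \ref{th1} for the functional, and the flux $\mathbb{A}(u,\nabla u)$ for the equation. The main step is Lemma \ref{key} in Section \ref{S2}: the function $|X|^2$ is a sub-solution of a \emph{uniformly elliptic linear equation in divergence form}, and no derivative of $g$ in $s$ appears in this equation. Two of its ingredients are known. The quantity $E(u,|\nabla u|)$ is the $P$-function of Payne and Philippin \cite{PP}, Modica \cite{Mod} and Caffarelli, Garofalo and Seg\`ala \cite{CGS}, who use it in maximum principles. For $g$ independent of $s$, an inequality of the type \eqref{S1} below underlies the second-order estimates of Cianchi and Maz'ya \cite{CM}.

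In Section \ref{S3} we apply expansion of positivity to $\sup|X|^2-|X|^2$. In the ``cold'' case the supremum of $|X|$ drops by a fixed factor. In the ``hot'' case $X$ is close in mean to a non-zero constant vector. For the $p$-Laplacian such an alternative goes back to \cite{Uhl,DiB}. The difficulty here is that the equation keeps its measurable coefficients in the ``hot'' case as well. We handle this by first estimating $|X|$ and then recovering $X$ from its divergence and curl.

Theorem \ref{th1} and Corollary \ref{cor} are proved in Section \ref{S4}. Since $J$ is not convex, a penalty term is needed to reach every minimizer by approximation. Theorem \ref{th2} is proved in Section \ref{S5}. We do not treat integrands that depend on $x$, or unbounded $f$.

\section{Auxiliary results and integral estimates}\label{S2}

The numbers $n,p,q,K$ are called the data. The letter $\gamma$ stands for positive constants depending only on the data, not necessarily the same at each occurrence.

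By \eqref{g} we have $tg/q\leqslant G\leqslant tg/p$, and hence $tg/p'\leqslant E\leqslant tg/q'$. Let $\mathcal P$ be either of the functions $g$ and $E$. Since $E_t=tg_t$, we obtain
\begin{equation}\label{P}
\gamma^{-1}\leqslant\mathcal P(s,1)\leqslant\gamma,\qquad p-1\leqslant\frac{t\,\mathcal P_t(s,t)}{\mathcal P(s,t)}\leqslant(q-1)p'\quad\text{for a.a. }t>0 .
\end{equation}
Thus $\ln\mathcal P$ is a bi-Lipschitz function of $\ln t$, uniformly in $s$.

\subsection{Linear equations}

We need three classical facts. The first two are \cite[Theorems 8.17, 8.18]{GT}. The third is De Giorgi's theorem \cite[Theorem 8.22]{GT} combined with the Caccioppoli and Poincar\'e inequalities.

\begin{lemma}\label{lin}
Let $\mathbf a(x)$ be a measurable symmetric matrix with $\Lambda^{-1}I\leqslant\mathbf a\leqslant\Lambda I$, let $|\mathbf b(x)|\leqslant b$, $c\geqslant0$ and $z\in W^{1,2}$. There are $C>0$ and $\alpha_0\in(0,1)$, depending only on $n$ and $\Lambda$, such that:
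\begin{itemize}
\item[$(i)$] if $\dv(\mathbf a\nabla z+\mathbf b)\geqslant-c$ in $B_{2r}$, then $\sup_{B_r}z\leqslant C\big((\fint_{B_{2r}}z^2)^{1/2}+rb+r^2c\big)$;
\item[$(ii)$] if $z\geqslant0$ and $\dv(\mathbf a\nabla z+\mathbf b)\leqslant c$ in $B_{4r}$, then $\fint_{B_{2r}}z\leqslant C\big(\inf_{B_r}z+rb+r^2c\big)$;
\item[$(iii)$] if $\dv(\mathbf a\nabla z)=0$ in $B_1$, then $\int_{B_\rho}|\nabla z|^2\leqslant C\rho^{\,n-2+2\alpha_0}\int_{B_1}|\nabla z|^2$ for $0<\rho\leqslant1$.
\end{itemize}
\end{lemma}

\subsection{Regular equations}

We call $g$ \emph{regular} if it is smooth on $\mathbb{R}\times(0,\infty)$, satisfies \eqref{g} with $e^qK$ in place of $K$, and
\begin{equation}\label{reg}
C^{-1}t^{p-1}\leqslant g(s,t)\leqslant Ct^{p-1},\qquad|g_s(s,t)|\leqslant Ct^{p-1}
\end{equation}
with some $C$. This constant will never enter our estimates. For regular $g$ consider the equation
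\begin{equation}\label{regeq}
-\dv\mathbb{A}(v,\nabla v)+\vartheta\,G_s(v,|\nabla v|)=h,\qquad h\in L^\infty,\quad\vartheta\in\{0,1\}.
\end{equation}
The value $\vartheta=0$ corresponds to \eqref{eq}, and $\vartheta=1$ to the Euler--Lagrange equation of \eqref{J}.

\begin{lemma}\label{tol}
Let $g$ be regular and let $v\in W^{1,p}_{loc}\cap L^\infty_{loc}$ be a weak solution of \eqref{regeq} in an open set $U$. Then $\nabla v$ is locally H\"older continuous in $U$, and $v\in W^{2,2}_{loc}(D)$, where $D:=\{\nabla v\ne0\}$.
\end{lemma}

Indeed, by \eqref{reg} the equation is of $p$-Laplace type with a lower order term of natural growth, so the first assertion is Tolksdorf's theorem \cite[Theorem 1]{Tol}. Near a point of $D$ the equation is uniformly elliptic, and the second assertion follows by difference quotients.

\subsection{The new unknown function}

For a vector field $X$ and $c\in\mathbb{R}^n$ set $\nabla X=(\partial_jX_i)_{ij}$ and
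$$
N:=\tr\big((\nabla X)^2\big)-(\dv X)^2,\qquad Z_c:=(\nabla X)(X-c)-(X-c)\dv X,\qquad Z:=Z_0 .
$$
For smooth $X$ we have $\dv Z_c=N$. By mollification,
\begin{equation}\label{null}
\int N\varphi\,dx=-\int Z_c\cdot\nabla\varphi\,dx
\end{equation}
whenever $X\in W^{1,2}_{loc}\cap L^\infty_{loc}$ and $\varphi\in W^{1,2}\cap L^\infty$ has compact support.

Let $B$ be a ball, $\omega\geqslant0$ and $\Lambda\geqslant1$. We say that $X\in W^{1,2}(B)\cap C(\overline B)$ belongs to the class $\mathcal S(B,\omega)$ if, almost everywhere in $B$,
\begin{gather}
|\nabla X|^2\leqslant\Lambda(N+\omega^2),\label{S1}\\
Z=\mathbf a\nabla|X|^2+\mathbf b,\qquad\Lambda^{-1}I\leqslant\mathbf a\leqslant\Lambda I,\quad|\mathbf b|\leqslant\omega|X|,\label{SS2}\\
|\dv X|+|\nabla X-(\nabla X)^T|\leqslant\Lambda\big(\big|\nabla|X|\big|+\omega\big),\label{SS3}
\end{gather}
with a measurable symmetric matrix $\mathbf a$ and a measurable vector $\mathbf b$. From \eqref{null}--\eqref{SS2} we get
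\begin{equation}\label{sub}
\dv\big(\mathbf a\nabla|X|^2+\mathbf b\big)=N\geqslant-\omega^2 .
\end{equation}
The rescaled field $X(y+rx)/\mu$ satisfies the same conditions with $r\omega/\mu$ in place of $\omega$.

\begin{lemma}\label{key}
Let $v$ be as in Lemma \ref{tol}. Put $\mathcal P=g$ if $\vartheta=0$ and $\mathcal P=E$ if $\vartheta=1$, and let
\begin{equation}\label{X}
X:=\mathcal P(v,|\nabla v|)\frac{\nabla v}{|\nabla v|}.
\end{equation}
There is $\Lambda$, depending only on the data, such that for every ball $B\Subset U$
$$
X\in\mathcal S(B,\omega),\qquad\omega=2\|h\|_\infty\sup_B|\nabla v|^{\vartheta}.
$$
\end{lemma}

\begin{proof}
The field $X$ is continuous in $U$, vanishes outside $D$, and belongs to $W^{1,2}_{loc}(D)$. In $D$ set
$$
t=|\nabla v|,\quad\nu=\frac{\nabla v}t,\quad\Pi=I-\nu\otimes\nu,\quad S=\frac{\Pi\,(\nabla^2v)\,\Pi}t,\quad\kappa=\frac{\Pi\nabla t}t,\quad H=\tr S,\quad P=|X|.
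$$
Then $S$ is symmetric, $S\nu=0$, $\kappa\cdot\nu=0$, $\nabla\nu=S+\kappa\otimes\nu$ and $\dv\nu=H$.

We compute $\nabla P=\mathcal P_s\,t\nu+\mathcal P_t\nabla t$. Its tangential part does not contain $\mathcal P_s$:
$$
\Pi\nabla P=t\,\mathcal P_t\,\kappa .
$$
The normal part is given by the equation, which a.e. in $D$ takes the form
$$
\nu\cdot\nabla\big(g(v,t)\big)-\vartheta G_s=-gH-h .
$$
If $\vartheta=0$, this says that $\nu\cdot\nabla P=-PH-h$. If $\vartheta=1$, we use $E_s=tg_s-G_s$ and $E_t=tg_t$ to get
$$
\nu\cdot\nabla P=t\big(tg_s+g_t\,\nu\cdot\nabla t-G_s\big)=t\big(\nu\cdot\nabla(g(v,t))-G_s\big)=-tgH-th .
$$
In both cases, therefore,
\begin{equation}\label{gradP}
\nabla P=mP\kappa+d\,\nu,\qquad d=-lPH+\phi,\qquad\phi=-t^\vartheta h .
\end{equation}
Here $m=t\mathcal P_t/\mathcal P\in[p-1,(q-1)p']$ by \eqref{P}, $l=t^\vartheta g/\mathcal P\in[1,p']$, and $|\phi|\leqslant\omega/2$ in $B$.

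Since $X=P\nu$, we have
$$
\nabla X=PS+P\kappa\otimes\nu+mP\,\nu\otimes\kappa+d\,\nu\otimes\nu,\qquad\dv X=PH+d .
$$
It follows that
\begin{align*}
|\nabla X|^2&=P^2|S|^2+(1+m^2)P^2|\kappa|^2+d^2,\\
N&=P^2\big(|S|^2+2m|\kappa|^2+(2l-1)H^2\big)-2PH\phi\geqslant P^2\big(|S|^2+2m|\kappa|^2+\tfrac12H^2\big)-2\phi^2,
\end{align*}
which gives \eqref{S1} in $B\cap D$. Next, $Z=P^2(\kappa-H\nu)$. By \eqref{gradP}, condition \eqref{SS2} holds with
$$
\mathbf a=\frac1{2m}\,\Pi+\frac1{2l}\,\nu\otimes\nu,\qquad\mathbf b=-\frac{P\phi}l\,\nu .
$$
Finally, \eqref{gradP} shows that $P|\kappa|+|d|+P|H|\leqslant\gamma(|\nabla P|+|\phi|)$. As $S$ is symmetric, \eqref{SS3} follows.

It remains to cross the set $\{X=0\}$. Let $\zeta\in C_0^\infty(B)$, $\delta>0$ and $\chi(P)=\min\{1,(P/\delta-1)_+\}$. The function $\chi(P)\zeta^2$ has compact support in $D$, so it is admissible in \eqref{null}:
$$
\int N\chi\zeta^2\,dx=-\int\chi'\zeta^2\,Z\cdot\nabla P\,dx-2\int\chi\zeta\,Z\cdot\nabla\zeta\,dx .
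$$
By \eqref{SS2} and the Young inequality, $Z\cdot\nabla P\geqslant-\gamma\omega^2P$. Also $0\leqslant P\chi'\leqslant2$ and $|Z|\leqslant\gamma P|\nabla X|$. Using \eqref{S1} we obtain
$$
\int\chi|\nabla X|^2\zeta^2\,dx\leqslant\gamma\int\big(P^2|\nabla\zeta|^2+\omega^2\zeta^2\big)\,dx .
$$
Letting $\delta\to0$, we see that $\zeta\nabla X\in L^2(D)$. The fields $\chi(P)X$ converge to $X$ uniformly, and their gradients are bounded by $3|\nabla X|\mathbf 1_D$. Since $B$ is arbitrary, $X\in W^{1,2}_{loc}(U)$. Almost everywhere on $\{X=0\}$ we have $\nabla X=0$, and there \eqref{S1}--\eqref{SS3} hold with $\mathbf a=I$, $\mathbf b=0$.
\end{proof}

From now on $\Lambda$ is the constant of Lemma \ref{key}.

\subsection{Energy and supremum estimates}

\begin{lemma}\label{cacc}
There is $\varepsilon_0\in(0,2/n]$, depending only on the data, such that for $X\in\mathcal S(B,\omega)$, $c\in\mathbb{R}^n$, $\zeta\in C_0^\infty(B)$ and $0\leqslant\varepsilon\leqslant\varepsilon_0$
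\begin{equation}\label{en}
\int|X-c|^\varepsilon|\nabla X|^2\zeta^2\,dx\leqslant\gamma\int|X-c|^{2+\varepsilon}|\nabla\zeta|^2\,dx+\gamma\omega^2\int|X-c|^\varepsilon\zeta^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=W\zeta^2$ in \eqref{null}, where $W=(|X-c|^2+\delta)^{\varepsilon/2}$. We have $|Z_c|\leqslant\gamma|X-c||\nabla X|$ and $|X-c||\nabla W|\leqslant\varepsilon W|\nabla X|$. Hence, by \eqref{S1},
$$
\int W|\nabla X|^2\zeta^2\leqslant\gamma\varepsilon\int W|\nabla X|^2\zeta^2+\gamma\int W|X-c||\nabla X||\zeta||\nabla\zeta|+\Lambda\omega^2\int W\zeta^2 .
$$
Choose $\varepsilon_0$ with $\gamma\varepsilon_0\leqslant1/2$, apply the Young inequality and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{sup}
If $X\in\mathcal S(B_r,\omega)$ and $0<\rho<r$, then
$$
\sup_{B_\rho}|X|\leqslant\frac14\sup_{B_r}|X|+\frac\gamma{(r-\rho)^n}\int_{B_r}|X|\,dx+\gamma r\omega .
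$$
\end{lemma}

\begin{proof}
Let $M=\sup_{B_r}|X|$. By \eqref{sub} we may apply Lemma \ref{lin}$(i)$ to $|X|^2$ in the balls $B_{r-\rho}(y)$, $y\in B_\rho$. This gives
$$
\sup_{B_\rho}|X|^2\leqslant\gamma M^{3/2}\bigg((r-\rho)^{-n}\int_{B_r}|X|\,dx\bigg)^{1/2}+\gamma r\omega M+\gamma r^2\omega^2,
$$
and the Young inequality finishes the proof.
\end{proof}

\section{Expansion of positivity and H\"older continuity}\label{S3}

For balls with a fixed center we use the notation
$$
\mathcal E(r):=r^{2-n}\int_{B_r}|\nabla X|^2\,dx,\qquad\overline X_r:=\fint_{B_r}X\,dx .
$$
The section rests on the following alternative.

\begin{proposition}\label{alt}
There are $\eta\in(0,1/2)$ and $\alpha_1\in(0,1)$, depending only on the data, with the following property. Let
\begin{equation}\label{norm}
X\in\mathcal S(B_4,\omega),\qquad|X|\leqslant1\ \text{ in }B_4,\qquad\omega\leqslant\eta .
\end{equation}
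Then either we are in the ``cold'' case
\begin{equation}\label{cold}
\sup_{B_1}|X|\leqslant1-\eta,
\end{equation}
or we are in the ``hot'' case, in which \eqref{cold} fails and
\begin{equation}\label{hot}
\mathcal E(r)\leqslant\gamma r^{2\alpha_1}\quad\text{for all }0<r\leqslant1 .
\end{equation}
\end{proposition}

\subsection{Smallness of the energy in the ``hot'' case}

\begin{lemma}\label{small}
Let $\eta\in(0,1/2)$ be arbitrary, let \eqref{norm} hold and let \eqref{cold} fail. Then, with $\gamma$ independent of $\eta$,
$$
\mathcal E(1)\leqslant\gamma\eta^{1/2},\qquad|\overline X_1|\geqslant1-\gamma\eta^{1/4}.
$$
\end{lemma}

\begin{proof}
The function $z=1+\eta-|X|^2$ satisfies $\eta\leqslant z\leqslant2$ and $\inf_{B_1}z\leqslant3\eta$. By \eqref{sub} it is a super-solution:
\begin{equation}\label{super}
\int(\mathbf a\nabla z-\mathbf b)\cdot\nabla\varphi\,dx\geqslant-\eta^2\int\varphi\,dx\quad\text{for }\varphi\geqslant0,\qquad|\mathbf b|\leqslant\eta\leqslant z .
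\end{equation}
The weak Harnack inequality, Lemma \ref{lin}$(ii)$, yields
\begin{equation}\label{wh}
\int_{B_2}z\,dx\leqslant\gamma\eta .
\end{equation}
Take $\varphi=\zeta^2/z$ in \eqref{super}, where $\zeta\in C_0^\infty(B_4)$ and $\zeta=1$ in $B_2$. The Young inequality gives $\int_{B_2}|\nabla\ln z|^2\leqslant\gamma$. Hence
$$
\int_{B_2}|\nabla z|\,dx\leqslant\gamma\bigg(\int_{B_2}z^2\,dx\bigg)^{1/2}\leqslant\gamma\eta^{1/2},
$$
and so $\int_{B_2}|Z|\leqslant\gamma\eta^{1/2}$ by \eqref{SS2}. Now let $0\leqslant\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ in $B_1$. By \eqref{S1} and \eqref{null},
$$
\mathcal E(1)\leqslant\Lambda\int(N+\eta^2)\zeta\,dx\leqslant\gamma\int_{B_2}|Z|\,dx+\gamma\eta^2\leqslant\gamma\eta^{1/2}.
$$
Since $|X|\geqslant|X|^2\geqslant1-z$, inequality \eqref{wh} gives $\fint_{B_1}|X|\geqslant1-\gamma\eta$. The Poincar\'e inequality gives $\fint_{B_1}|X-\overline X_1|\leqslant\gamma\eta^{1/4}$, and the bound for $|\overline X_1|$ follows.
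\end{proof}

\subsection{Decay of the energy}

\begin{lemma}\label{decay}
There are $\theta\in(0,1/2]$ and $\varepsilon_1,\gamma_1>0$, depending only on the data, such that if $X\in\mathcal S(B_r,\omega)$, $|X|\leqslant1$, $|\overline X_r|\geqslant1/2$ and $\mathcal E(r)\leqslant\varepsilon_1$, then
$$
\mathcal E(\theta r)\leqslant\tfrac14\,\mathcal E(r)+\gamma_1r^2\omega^2 .
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $r=2$. Put
$$
c=\overline X_2,\qquad\Phi(\rho)=\int_{B_\rho}|\nabla X|^2\,dx,\qquad e=\Phi(2)^{1+\varepsilon_0/2}+\omega^2,\qquad\beta=n-2+2\alpha_0<n .
$$
As $|X-c|\leqslant2$, estimate \eqref{en} with $\varepsilon=\varepsilon_0$ and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{err}
\int_{B_1}|X-c|^2|\nabla X|^2\,dx\leqslant\gamma e .
\end{equation}

First we estimate $w=|X|^2$. By \eqref{null} we have $\dv Z=\dv Z_c$, so \eqref{SS2} shows that
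$$
\dv(\mathbf a\nabla w)=\dv(Z_c-\mathbf b).
$$
Let $w_0\in w+W_0^{1,2}(B_1)$ solve $\dv(\mathbf a\nabla w_0)=0$. By \eqref{err},
$$
\int_{B_1}|\nabla(w-w_0)|^2\,dx\leqslant\gamma\int_{B_1}|Z_c-\mathbf b|^2\,dx\leqslant\gamma e,\qquad\int_{B_1}|\nabla w_0|^2\,dx\leqslant\gamma\Phi(2).
$$
Lemma \ref{lin}$(iii)$ then gives
$$
\int_{B_\rho}|\nabla w|^2\,dx\leqslant\gamma\rho^\beta\Phi(2)+\gamma e,\qquad0<\rho\leqslant1 .
$$
Since $1/2\leqslant|c|\leqslant|X|+|X-c|$, we have $\big|\nabla|X|\big|\leqslant|\nabla w|+2|X-c||\nabla X|$. Therefore \eqref{SS3} and \eqref{err} imply
\begin{equation}\label{dc}
\int_{B_\rho}\big(|\dv X|^2+|\nabla X-(\nabla X)^T|^2\big)\,dx\leqslant\gamma\rho^\beta\Phi(2)+\gamma e .
\end{equation}

Next we estimate $X$. Let $V\in X+W_0^{1,2}(B_\rho)$ be harmonic. In the sense of distributions,
$$
\Delta(X_i-V_i)=\partial_i\dv X+\sum_j\partial_j(\partial_jX_i-\partial_iX_j).
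$$
Testing with $X_i-V_i$, we bound $\int_{B_\rho}|\nabla(X-V)|^2$ by a multiple of the left-hand side of \eqref{dc}. The function $|\nabla V|^2$ is subharmonic, so $\int_{B_{\sigma\rho}}|\nabla V|^2\leqslant\sigma^n\Phi(\rho)$ for $\sigma\in(0,1)$. Consequently,
$$
\Phi(\sigma\rho)\leqslant2\sigma^n\Phi(\rho)+\gamma\rho^\beta\Phi(2)+\gamma e .
$$
Fix $\sigma$ so that $2\sigma^n\leqslant\sigma^\beta/2$ and iterate along $\rho=\sigma^k$. We get $\Phi(\rho)\leqslant\gamma\rho^\beta\Phi(2)+\gamma e$ for all $\rho\leqslant1$. For $\theta\leqslant1/2$ this means that
$$
\mathcal E(2\theta)\leqslant\gamma\big(\theta^{2\alpha_0}+\theta^{2-n}\varepsilon_1^{\varepsilon_0/2}\big)\mathcal E(2)+\gamma\theta^{2-n}\omega^2 .
$$
It remains to choose first $\theta$ and then $\varepsilon_1$ small.
\end{proof}

\subsection{Proof of Proposition \ref{alt}}

Suppose that \eqref{cold} fails, and put $\delta=\mathcal E(1)+4\gamma_1\omega^2$. By Lemma \ref{small}, $\delta\leqslant\gamma\eta^{1/2}$. Take $\eta$ so small that $\delta\leqslant\varepsilon_1$ and $|\overline X_1|\geqslant3/4$. We claim that, after reducing $\eta$ once more,
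\begin{equation}\label{ind}
\mathcal E(\theta^k)\leqslant2^{-k}\delta,\qquad|\overline X_{\theta^k}|\geqslant\tfrac12,\qquad k=0,1,2,\dots
\end{equation}
This is true for $k=0$. If it is true up to some $k$, then by Lemma \ref{decay}
$$
\mathcal E(\theta^{k+1})\leqslant2^{-k-2}\delta+\gamma_14^{-k}\omega^2\leqslant2^{-k-1}\delta .
$$
By the Poincar\'e inequality,
$$
|\overline X_{\theta^{k+1}}-\overline X_1|\leqslant\gamma\sum_{i=0}^k\mathcal E(\theta^i)^{1/2}\leqslant\gamma\delta^{1/2}\leqslant\tfrac14,
$$
if $\eta$ is small in terms of the data. Thus \eqref{ind} holds, and it implies \eqref{hot} with $\alpha_1$ defined by $\theta^{2\alpha_1}=1/2$. \qed

\subsection{H\"older continuity}

\begin{theorem}\label{hold}
There is $\alpha\in(0,1)$, depending only on the data, such that every $X\in\mathcal S(B_{2R},\omega)$ satisfies
$$
R^\alpha[X]_{\alpha,B_R}\leqslant\gamma\Big(\sup_{B_{2R}}|X|+R\omega\Big).
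$$
\end{theorem}

\begin{proof}
Fix $y\in B_{3R/2}$, compute $\mathcal E$ with center $y$, and put
$$
\mu=\sup_{B_{2R}}|X|+\frac{R\omega}\eta,\qquad\mu_j=(1-\eta)^j\mu,\qquad R_j=\frac{R}{2\cdot4^j}.
$$
We may assume that $\mu>0$. Let $j_*$ be the first $j\geqslant0$ with $\sup_{B_{R_{j+1}}(y)}|X|>\mu_{j+1}$, and let $j_*=\infty$ if there is none. For every finite $j\leqslant j_*$, the field $X(y+R_{j+1}x)/\mu_j$ satisfies \eqref{norm}. Estimate \eqref{en} with $c=0$ and $\varepsilon=0$ gives
$$
\mathcal E(R_{j+1})\leqslant\gamma\mu_j^2,\qquad j\leqslant j_* .
$$
If $j_*<\infty$, the ``hot'' case occurs at step $j_*$, so that
$$
\mathcal E(r)\leqslant\gamma\mu_{j_*}^2\big(r/R_{j_*+1}\big)^{2\alpha_1},\qquad r\leqslant R_{j_*+1}.
$$
Set $\alpha=\min\{\alpha_1,\log_4\frac1{1-\eta}\}$. The last two estimates give $\mathcal E(r)\leqslant\gamma\mu^2(r/R)^{2\alpha}$ for all $r\leqslant R/8$ and all centers $y\in B_{3R/2}$. The assertion now follows from Morrey's theorem \cite[Theorem 7.19]{GT}.
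\end{proof}

\section{Lipschitz continuity of minimizers, proof of Theorem \ref{th1}}\label{S4}

\subsection{A priori estimate}

\begin{proposition}\label{apr}
Let $v$ and $X$ be as in Lemma \ref{key}, let $B_R\Subset U$ and $F=R\|h\|_\infty$. Put $F_*=F$ if $\vartheta=0$, and $F_*=F^{p'}+F^{q'}$ if $\vartheta=1$. Then
$$
\sup_{B_{R/4}}|X|+R^\alpha[X]_{\alpha,B_{R/4}}\leqslant\gamma\bigg(\fint_{B_R}|X|\,dx+F_*\bigg).
$$
\end{proposition}

\begin{proof}
Let $M(r)=\sup_{B_r}|X|$, and let $\omega(r)$ be the number given by Lemma \ref{key} for $B_r$. For every $\varepsilon>0$,
\begin{equation}\label{om}
R\,\omega(r)\leqslant\varepsilon M(r)+\gamma(\varepsilon)F_* .
\end{equation}
This is trivial if $\vartheta=0$. If $\vartheta=1$, it follows from $|\nabla v|\leqslant\gamma(|X|^{1/p}+|X|^{1/q})$ and the Young inequality. Lemma \ref{sup} now gives
$$
M(\rho)\leqslant\tfrac12M(r)+\frac\gamma{(r-\rho)^n}\int_{B_R}|X|\,dx+\gamma F_*,\qquad\tfrac R2\leqslant\rho<r\leqslant R .
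$$
By the standard iteration \cite[Lemma 6.1]{Giu}, $M(R/2)\leqslant\gamma\fint_{B_R}|X|+\gamma F_*$. We conclude by applying Theorem \ref{hold} in $B_{R/2}$ and using \eqref{om} again.
\end{proof}

\subsection{Approximation}

We use two standard properties of a function $v\in W^{1,1}_{loc}$. Its gradient vanishes a.e. on the preimage of any null set. Also $\nabla\Gamma(v)=\Gamma'(v)\nabla v$ a.e., for every Lipschitz $\Gamma$ and every Borel representative of $\Gamma'$.

\begin{lemma}\label{app}
There are regular functions $g_j$ such that, for a.a. $s$, $g_j(s,\cdot)\to g(s,\cdot)$ locally uniformly on $[0,\infty)$. Given a ball $B$ and $u\in W^{1,p}(B)$, they can be chosen so that
\begin{equation}\label{limsup}
\limsup_{j\to\infty}\int_BG_j(u,|\nabla u|)\,dx\leqslant\int_BG(u,|\nabla u|)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $g^j=g$ for $1/j\leqslant t\leqslant j$, and put
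$$
g^j(s,t)=g(s,1/j)(jt)^{p-1}\ \text{ for }t<1/j,\qquad g^j(s,t)=g(s,j)(t/j)^{p-1}\ \text{ for }t>j .
$$
Then $g^j$ satisfies \eqref{g}, and its primitive obeys $G^j\leqslant G+Kj^{-p}$.

The function $\ell(s,y)=\ln g^j(s,e^y)$ satisfies $p-1\leqslant\ell_y\leqslant q-1$, and $\ell-(p-1)y$ is bounded on $\mathbb{R}^2$. Let $\ell_\varepsilon$ be its mollification in both variables at scale $\varepsilon\leqslant1$, and put $g^{j,\varepsilon}(s,t)=\exp\ell_\varepsilon(s,\ln t)$. This function is regular. Suppose that $s$ is a Lebesgue point of $\ell(\cdot,y)$ for all rational $y$. Since $\ell$ is uniformly Lipschitz in $y$, we have $g^{j,\varepsilon}(s,\cdot)\to g^j(s,\cdot)$ locally uniformly as $\varepsilon\to0$.

Almost every $s$ has this property. Hence, by dominated convergence, we can choose $\varepsilon=\varepsilon_j$ so that
$$
\int_{-j}^j\sup_{0\leqslant t\leqslant j}|g^{j,\varepsilon}-g^j|\,ds\leqslant2^{-j},\qquad\int_BG^{j,\varepsilon}(u,|\nabla u|)\,dx\leqslant\int_BG^j(u,|\nabla u|)\,dx+\frac1j .
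$$
The functions $g_j=g^{j,\varepsilon_j}$ are as required.
\end{proof}

The next lemma allows us to pass to the limit, although $g$ is discontinuous in $s$.

\begin{lemma}\label{lim}
Let $g_j$ be as in Lemma \ref{app}, and let $(\mathcal P_j,\mathcal P)$ be either $(g_j,g)$ or $(E_j,E)$. Let $v_j\in C^1(U)$, and define $X_j$ by \eqref{X} with $\mathcal P_j$ and $v_j$. Suppose that $v_j\to v$ and $X_j\to X$ locally uniformly in $U$. Then $v$ is locally Lipschitz, \eqref{X} holds a.e. for $\mathcal P$, $v$ and $X$, and
\begin{equation}\label{wstar}
G_j(v_j,|\nabla v_j|)\to G(v,|\nabla v|)\quad\text{weakly$^*$ in }L^\infty_{loc}(U).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{P} the gradients $\nabla v_j$ are locally uniformly bounded, so $v$ is locally Lipschitz. Let $Y$ be the right-hand side of \eqref{X}, and let $\mathcal G$ be the weak$^*$ limit of any convergent subsequence of $G_j(v_j,|\nabla v_j|)$. It suffices to show that the essential supremum of
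$$
|Y-X|+|\mathcal G-G(v,|\nabla v|)|
$$
over $B_r(x_0)$ tends to zero as $r\to0$, for every $x_0\in U$. Fix $\delta\in(0,1/2)$.

If $X(x_0)=0$, then $|\nabla v_j|\leqslant\delta$ in a small ball about $x_0$ for all large $j$. Hence $|\nabla v|\leqslant\delta$ there, and all four quantities are small.

Now let $P_0=|X(x_0)|>0$ and $e=X(x_0)/P_0$. Define $\tau_j(s)$ and $\tau(s)$ by
$$
\mathcal P_j(s,\tau_j(s))=\mathcal P(s,\tau(s))=P_0 .
$$
By \eqref{P} these functions lie between two positive constants, and $\tau_j\to\tau$ a.e. Thus the functions
$$
\Theta_j(s)=\int_0^s\frac{d\sigma}{\tau_j(\sigma)},\qquad\Gamma_j(s)=\int_0^s\frac{G_j(\sigma,\tau_j(\sigma))}{\tau_j(\sigma)}\,d\sigma
$$
are equi-Lipschitz and converge locally uniformly to the corresponding functions $\Theta$ and $\Gamma$. Consequently $\nabla\Theta_j(v_j)\to\nabla\Theta(v)$ and $\nabla\Gamma_j(v_j)\to\nabla\Gamma(v)$ weakly$^*$ in $L^\infty_{loc}$.

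In a small ball about $x_0$, the fields $X_j$ with large $j$ are uniformly close to $P_0e$. By \eqref{P} we may therefore assume that in this ball
\begin{equation}\label{close}
|\nabla\Theta_j(v_j)-e|=\bigg|\frac{\nabla v_j}{\tau_j(v_j)}-e\bigg|\leqslant\delta .
\end{equation}
This inequality passes to the weak$^*$ limit, so $|\nabla v/\tau(v)-e|\leqslant\delta$ a.e. in the ball. By \eqref{P}, $|Y-P_0e|\leqslant\gamma\delta P_0$ there.

By \eqref{close}, both $G_j(v_j,|\nabla v_j|)$ and $e\cdot\nabla\Gamma_j(v_j)$ differ from $G_j(v_j,\tau_j(v_j))$ by at most $C\delta$, where $C$ depends on the data and $P_0$. Hence $|\mathcal G-e\cdot\nabla\Gamma(v)|\leqslant2C\delta$. In the same way $|G(v,|\nabla v|)-e\cdot\nabla\Gamma(v)|\leqslant2C\delta$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Fix $B=B_R\Subset\Omega$ and $\delta>0$. Since $G(s,t)\geqslant t^p/\gamma-\gamma$, we have $u\in W^{1,p}(B)$. Let $g_j$ be given by Lemma \ref{app}, let $J_j$ be the corresponding functionals, and put $\Psi(z)=\sqrt{1+z^2}-1$. By the direct method, the functional
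$$
J_j(v,B)+\delta\int_B\Psi(v-u)\,dx
$$
has a minimizer $v_j$ in $u+W_0^{1,p}(B)$. The integrand has standard $p$-growth, and $|\Psi(v-u)-\Psi(-u)|\leqslant|v|$. Hence $v_j$ is locally bounded in $B$ (see \cite[Chapter 7]{Giu}). It solves \eqref{regeq} with $g_j$, $\vartheta=1$ and
$$
h_j=f-\delta\Psi'(v_j-u),\qquad\|h_j\|_\infty\leqslant\|f\|_\infty+\delta .
$$
Comparing $v_j$ with $u$ and using \eqref{limsup}, we get
\begin{equation}\label{comp}
J_j(v_j,B)+\delta\int_B\Psi(v_j-u)\,dx\leqslant J_j(u,B)\leqslant J(u,B)+o(1).
\end{equation}

The bound $G_j(s,t)\geqslant t^p/\gamma-\gamma$ is uniform in $j$. So \eqref{comp} shows that $v_j$ is bounded in $W^{1,p}(B)$ and that $\int_BG_j(v_j,|\nabla v_j|)$ is bounded. The fields $X_j$ defined by \eqref{X} satisfy $|X_j|\leqslant\gamma G_j(v_j,|\nabla v_j|)$. By Proposition \ref{apr} they are bounded in $C^{0,\alpha}$ on compact subsets of $B$, and so the $v_j$ are locally equi-Lipschitz.

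Pass to a subsequence such that $v_j\to v\in u+W_0^{1,p}(B)$ weakly in $W^{1,p}(B)$, strongly in $L^1(B)$ and locally uniformly, and such that $X_j$ converges locally uniformly. By \eqref{wstar} and $G_j\geqslant0$, we have $J(v,B)\leqslant\liminf J_j(v_j,B)$. Then \eqref{comp} and the minimality of $u$ give
$$
J(v,B)+\delta\int_B\Psi(v-u)\,dx\leqslant J(u,B)\leqslant J(v,B).
$$
Hence $v=u$. By Lemma \ref{lim}, $u$ is locally Lipschitz in $B$, and the limit of $X_j$ is a representative of the field $X$ of Theorem \ref{th1}.

Finally, apply Proposition \ref{apr} to $v_j$ in $B_{R'}$, $R'<R$, and let $j\to\infty$ using \eqref{wstar}. Letting $R'\to R$ and $\delta\to0$, we obtain \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

If $X(x_0)=0$, then near $x_0$ we have $|\nabla u|\leqslant\gamma|X|^{1/q}\leqslant C|x-x_0|^{\alpha/q}$, which gives the claim.

Let $X(x_0)\ne0$, and choose coordinates in which $X(x_0)$ points along $e_n$. In a small ball about $x_0$, the field $\nu=X/|X|$ is of class $C^{0,\alpha}$ with $\nu_n\geqslant1/2$. Moreover, $\nabla u=|\nabla u|\nu$ and $|\nabla u|\geqslant c>0$ a.e. in this ball. So $\partial_nu\geqslant c/2$, and near $x_0$ the level set is a Lipschitz graph.

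Let $y\ne y'$ be two points of this graph and let $e=(y'-y)/|y'-y|$. Suppose that $|e\cdot\nu(y)|>[\nu]_\alpha|y'-y|^\alpha$. Then, near the segment $[y,y']$, the derivative $e\cdot\nabla u$ has one sign and is bounded away from zero. This contradicts $u(y)=u(y')$. Thus
$$
|(y'-y)\cdot\nu(y)|\leqslant[\nu]_\alpha|y'-y|^{1+\alpha}.
$$
The graph is therefore differentiable with normal $\nu$, and so it is of class $C^{1,\alpha}$.

For functional \eqref{pq} we have
$$
\nabla u=\Big(\frac{|X|}{p_\pm-1}\Big)^{1/p_\pm}\frac X{|X|}\quad\text{in }\{\pm u>0\}.
$$
The right-hand side is a locally H\"older continuous function of $X$, and the remaining assertions follow. \qed

\section{The Dirichlet problem, proof of Theorem \ref{th2}}\label{S5}

Let $r_0$ be the radius of the exterior balls and let $M=\|f\|_\infty$. In this section the constants $C$ and $L$ may also depend on $r_0$, $\diam\Omega$, $M$ and $\lambda$.

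\begin{lemma}\label{bdd}
Every weak solution $u$ of the Dirichlet problem is bounded.
\end{lemma}

\begin{proof}
For $k>0$ put $A_k=\{u>k\}$ and $y(k)=\int_\Omega(u-k)_+$. Test \eqref{weak} with $\min\{(u-k)_+,m\}$, drop the non-negative term containing $\lambda$, and let $m\to\infty$. Since $t\leqslant\gamma(1+tg(s,t))$, we get
$$
\int_{A_k}|\nabla u|\,dx\leqslant\gamma|A_k|+\gamma My(k).
$$
By the Sobolev inequality, $y(k)\leqslant\gamma|A_k|^{1/n}\int_{A_k}|\nabla u|$. For large $k$ it follows that
$$
y(k)\leqslant\gamma|A_k|^{1+1/n}=\gamma\big(-y'(k)\big)^{1+1/n}\quad\text{a.e.}
$$
Hence $y$ vanishes at some finite $k$. The lower bound is obtained in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{th2}$(i)$}

Let $g_j$ be given by Lemma \ref{app}, with corresponding fluxes $\mathbb{A}_j$. Let $f_j$ be smooth, with $|f_j|\leqslant M$ and $f_j\to f$ a.e.

We first construct barriers. Put $r_1=r_0+\diam\Omega$ and
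$$
\sigma(r)=r^{1-n}\bigg(1+(M+1)\int_r^{r_1}\rho^{\,n-1}d\rho\bigg),\qquad r_0\leqslant r\leqslant r_1 .
$$
For $c\geqslant0$ let $b_c$ solve the ordinary differential equation
$$
g_j(b_c,b_c')=\sigma(r),\qquad b_c(r_0)=c .
$$
By \eqref{g}, $0<b_c'\leqslant L$ with $L$ independent of $j$ and $c$. So $b_c$ is smooth on all of $[r_0,r_1]$ and depends continuously on $c$. Regarded as a function of $x$ through $r=|x-y|$, it satisfies
\begin{equation}\label{bar}
\dv\mathbb{A}_j(b_c,\nabla b_c)=r^{1-n}(r^{n-1}\sigma)'=-(M+1).
\end{equation}

Let $T$ be the truncation at the levels $\pm L\diam\Omega$. By the Leray--Lions theorem \cite{LL}, there is a solution $v_j\in W_0^{1,p}(\Omega)$ of
$$
-\dv\mathbb{A}_j(v_j,\nabla v_j)+\lambda T(v_j)=f_j .
$$
The proof of Lemma \ref{bdd} shows that $v_j$ is bounded. The equation has standard growth and $\Omega$ has exterior balls, so $v_j\in C(\overline\Omega)$ and $v_j=0$ on $\partial\Omega$ (see \cite[Chapter 4]{LU}). By Lemma \ref{tol} and Schauder theory, $v_j\in C^1(\Omega)$, and $v_j$ is $C^2$ where $\nabla v_j\ne0$.

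Let $B_{r_0}(y)$ be an exterior ball touching $\partial\Omega$. Let $c_*$ be the least $c\geqslant0$ such that $v_j\leqslant b_c(|x-y|)$ in $\overline\Omega$. It exists because $b_c\geqslant c$. If $c_*>0$, then $b_{c_*}$ touches $v_j$ from above at an interior point. At this point $v_j>0$, $\nabla v_j=\nabla b_{c_*}\ne0$ and $\nabla^2v_j\leqslant\nabla^2b_{c_*}$. By ellipticity and \eqref{bar},
$$
-M\leqslant\lambda T(v_j)-f_j=\dv\mathbb{A}_j(v_j,\nabla v_j)\leqslant-(M+1),
$$
which is impossible. Thus $c_*=0$, and $v_j\leqslant L(|x-y|-r_0)$. The same argument applies to $-v_j$, with $g_j(-s,t)$ in place of $g_j(s,t)$. We conclude that
\begin{equation}\label{dist}
|v_j(x)|\leqslant L\dist(x,\partial\Omega).
\end{equation}
In particular $T(v_j)=v_j$. So $v_j$ solves \eqref{regeq} with $\vartheta=0$ and $h_j=f_j-\lambda v_j$, where $|h_j|\leqslant C$.

Fix $x\in\Omega$ and let $d=\dist(x,\partial\Omega)$. Take $\zeta\in C_0^\infty(B_d(x))$ with $0\leqslant\zeta\leqslant1$, $\zeta=1$ in $B_{d/2}(x)$ and $|\nabla\zeta|\leqslant4/d$. Test the equation with $v_j\zeta^q$. Writing $t=|\nabla v_j|$ and using \eqref{dist}, we get
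$$
\int t\,g_j(v_j,t)\,\zeta^q\leqslant8qL\int g_j(v_j,t)\,\zeta^{q-1}+Cd^{\,n}.
$$
The part of the last integral where $t\zeta\geqslant16qL$ is absorbed by the left-hand side. Elsewhere $g_j\zeta^{q-1}\leqslant\gamma(\zeta+t\zeta)^{q-1}\leqslant C$. Since $g_j\leqslant\gamma+tg_j$, the fluxes $X_j=\mathbb{A}_j(v_j,\nabla v_j)$ satisfy $\fint_{B_{d/2}(x)}|X_j|\leqslant C$.

By Proposition \ref{apr}, $|X_j|\leqslant C$ in $\Omega$, and hence $|\nabla v_j|\leqslant C$. The same proposition bounds $X_j$ in $C^{0,\alpha}$ on compact subsets. Along a subsequence, $v_j\to u$ uniformly and $X_j\to X$ locally uniformly. The function $u$ is Lipschitz in $\overline\Omega$ and vanishes on $\partial\Omega$, and $X=\mathbb{A}(u,\nabla u)$ by Lemma \ref{lim}. Therefore \eqref{weak} holds for $\varphi\in C_0^\infty(\Omega)$. As $X$ is bounded, it holds for all $\varphi\in W_0^{1,1}(\Omega)$. \qed

\subsection{Proof of Theorem \ref{th2}$(ii)$}

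We compare a weak solution with a Lipschitz one, as in \cite{ABO}. Let $u$ be a weak solution. By Lemma \ref{bdd} it is bounded, and it solves the problem with $(\lambda,f)$ replaced by $(\lambda+1,f+u)$. Let $v$ be the Lipschitz solution of the latter problem given by part $(i)$.

The function $\varphi=\min\{(u-v)_+/\delta,1\}$ is admissible in both equations. Subtract them and use the monotonicity of $\mathbb{A}(u,\cdot)$. With $\Omega_\delta=\{0<u-v<\delta\}$ we obtain
$$
(\lambda+1)\int_\Omega(u-v)\varphi\,dx\leqslant\frac1\delta\int_{\Omega_\delta}\big|\mathbb{A}(u,\nabla v)-\mathbb{A}(v,\nabla v)\big|\,|\nabla(u-v)|\,dx\leqslant C'\int_{\Omega_\delta}|\nabla(u-v)|\,dx .
$$
Here $C'$ does not depend on $\delta$, because $u$, $v$ and $\nabla v$ are bounded and $g$ is locally Lipschitz in $s$. The right-hand side tends to zero as $\delta\to0$, so $u\leqslant v$. The test function $\min\{(v-u)_+/\delta,1\}$ gives $v\leqslant u$. Hence $u=v$ has the stated regularity.

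If $\lambda>0$, we may instead take for $v$ the solution of the original problem given by part $(i)$. The same computation, with $\lambda$ in place of $\lambda+1$, shows that every weak solution equals $v$. \qed

\end{document}
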